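\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{\bf The scalar box with complex masses: sixteen dilogarithms and the
leading Landau singularity in $b\bar bH$ production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The leading Landau singularity of a box diagram is not square integrable, and
in processes such as $gg\to b\bar bH$ it is regulated by giving complex masses
to the particles in the loop. With real masses the general scalar box takes 16
dilogarithms. With complex masses the shortest general result takes 32 and
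assumes real external invariants. We derive a single formula with 16
dilogarithms for arbitrary non-zero complex masses and arbitrary real
invariants. It also holds for complex invariants as long as the Feynman
denominator keeps a negative imaginary part, and all its branches are explicit.
We then use the formula to study the limit of vanishing widths for the singular
box of $gg\to b\bar bH$, keeping the bottom mass. We prove that the phase space
integral of its square grows as the logarithm of the inverse width, and we give
the coefficient in closed form as an elliptic integral.
\end{abstract}

\section{Introduction}

Many LHC processes involve loops of unstable particles that can reach their
mass shell. A striking example was found by Boudjema and Ninh~\cite{BN} in the
Yukawa corrections to $gg\to b\bar bH$. For $M_H>2M_W$ and $\sqrt s>2m_t$, two
top quarks can be produced and decay, and the two $W$ bosons can then meet and
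fuse into the Higgs. The corresponding box develops a leading Landau singularity
(LLS)~\cite{Landau,ELOP,CN}, whose square cannot be integrated over phase space.
Now that the Higgs mass is known, $M_H$ should be read here as the invariant
mass of an off-shell Higgs or as the mass of a heavier scalar. Other LHC
examples are surveyed in~\cite{Passarino}.

The cure adopted in~\cite{BN} is to include the widths of the top and the $W$.
One then needs the scalar box $D_0$ with complex masses, as one does in any
calculation in the complex-mass scheme~\cite{CMS}. In~\cite{BN} it was computed
by the method of 't~Hooft and Veltman~\cite{tHV} for two lightlike external
legs, which required $m_b=0$. The result has 32 dilogarithms if these legs are
opposite and 60 if they are adjacent.

The subject has progressed since. The code D0C~\cite{D0C} covers collider
kinematics with 108 dilogarithms, and complex masses are now standard in loop
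libraries~\cite{libs}. The most compact general result that we know of is due to
Denner and Dittmaier~\cite{DD}. They continue the real-mass formula of Denner,
Nierste and Scharf~\cite{DNS}, which has 16 dilogarithms, to complex masses
under a condition on one invariant that is met when this invariant vanishes. The
general box is then a sum of two such boxes and has 32 dilogarithms. Complex
momenta are not covered. A later method based on a Stokes-type
identity~\cite{GPSZ} needs more dilogarithms. For real parameters, compact
expressions also follow from the relation between the box and the volume of a
tetrahedron~\cite{DavDel,MY,BGMV}.

The aim of this paper is to show that complex masses cost no additional
dilogarithm. The comparison is as follows.
\begin{center}
\begin{tabular}{lllc}
\hline
 & masses & invariants & dilogarithms\\
\hline
Ref.~\cite{DNS} & real & real & 16\\
Ref.~\cite{BN} & complex & real, two lightlike legs & 32 or 60\\
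Ref.~\cite{D0C} & complex & real, collider kinematics & 108\\
Ref.~\cite{DD} & complex & real, one of them restricted & 16\\
Ref.~\cite{DD} & complex & real & 32\\
Eq.~(\ref{main}) & complex & real, or complex within Eq.~(\ref{domain}) & 16\\
\hline
\end{tabular}
\end{center}
Our change of variables, and hence the arguments of the dilogarithms, are those
of~\cite{DNS}. The difficulty is that this change of variables is in general
complex. We deal with it by keeping the real Feynman simplex as the integration
domain and applying Stokes' theorem there. The poles of the primitive meet the
simplex along at most two straight segments, whose contribution is a sum of
logarithms that we determine exactly.

The formula also gives a bound on $D_0$ that is uniform in the widths. With it
we find how the integrated square of the singular box depends on its regulator,
where~\cite{BN} worked numerically at fixed widths. A logarithm is expected from
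the known local behaviour of the LLS. What we add is its coefficient, together
with control of the points where the LLS meets the triangle singularities.

Section~2 fixes the notation and Section~3 gives the formula for the box.
Section~4 extracts the LLS from it and locates the singularity for
$gg\to b\bar bH$. Section~5 treats the limit of vanishing widths, and we
conclude in Section~6. The longer derivations are in three appendices.

\section{Notation and general considerations}

Let $p_{ij}^2$ be the invariant mass squared of the external momentum entering
between the internal lines $i$ and $j$. With the loop measure $d^4q/(\ii\pi^2)$,
\begin{equation}
D_0=\int_0^\infty d^4x\,\frac{\delta(1-\sum x_i)}{F(x)^2},\qquad
F=\frac12\sum_{i,j=1}^4Q_{ij}x_ix_j,\qquad Q_{ij}=m_i^2+m_j^2-p_{ij}^2 ,
\end{equation}
where $Q_{ii}=2m_i^2$. We allow any complex symmetric $Q$ such that
\begin{equation}
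\Img F(x)<0\quad\text{for all }x_i\ge0,\ x\neq0 .\label{domain}
\end{equation}
This is an open convex set on which $D_0$ is holomorphic. For real invariants
$\Img F=(\sum x_i)(\sum x_i\Img m_i^2)$, so Eq.~(\ref{domain}) only asks that
$\Img m_i^2<0$. Real masses are reached through $m_i^2-\ii0$. Vanishing internal
masses are treated in~\cite{DD} and will not be considered.

For $i<j$ we define $r_{ij}^\pm$ by
\begin{equation}
m_i^2+Q_{ij}\,y+m_j^2\,y^2=m_i^2(1+r_{ij}^+y)(1+r_{ij}^-y).\label{roots}
\end{equation}
By Eq.~(\ref{domain}), no $r_{ij}^\pm$ is zero or real and negative. Unless
stated otherwise, $\ln$ and $\Li$ denote principal branches. We use the
continued dilogarithm of~\cite{BD,DD},
\begin{equation}
\cL(r,p)=\Li(1-rp)+\big[\ln(rp)-\ln r-\ln p\big]\ln(1-rp),
\end{equation}
which is analytic when $r$ and $p$ are off the half line $(-\infty,0]$. For real
$rp$ it can be evaluated from either side.

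\section{The scalar box with complex masses}

\subsection{The result}

From here on $i\in\{1,2\}$ and $j\in\{3,4\}$. Choose either root for each of the
pairs $(12)$ and $(34)$, and set
\begin{equation}
\rho_1=\rho_3=1,\quad \rho_2=r_{12}^+,\quad \rho_4=r_{34}^+,\qquad
A_l=\frac{m_l^2}{\rho_l^2}\ \ (l=1,\dots,4),\qquad
B_{ij}=\frac{Q_{ij}}{\rho_i\rho_j}.
\end{equation}
Consider the equation $az^2+bz+c=0$ with
\begin{align}
a&=A_3(B_{24}-B_{14})+A_4(B_{13}-B_{23}),\nonumber\\
b&=B_{13}B_{24}-B_{14}B_{23}-(A_1-A_2)(A_3-A_4),\label{abc}\\
c&=A_1(B_{24}-B_{23})+A_2(B_{13}-B_{14}).\nonumber
\end{align}
Its discriminant is $\det Q/(\rho_2\rho_4)^2$. With $R$ either square root of
the Landau determinant $\det Q$, we label its solutions as
\begin{equation}
z_{1}=\frac{-b+R/(\rho_2\rho_4)}{2a},\qquad
z_{2}=\frac{-b-R/(\rho_2\rho_4)}{2a}.
\end{equation}
For each of $z=z_1$ and $z=z_2$ define
\begin{equation}
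\xi_{ij}=\frac{\rho_i}{\rho_j}\,z,\qquad L_{ij}=\ln(-\xi_{ij}),\qquad
M_{ij}=\frac{m_i^2}{\xi_{ij}}+Q_{ij}+m_j^2\,\xi_{ij},
\end{equation}
the integers $n_1,\dots,n_4\in\{0,\pm1\}$ given by
\begin{equation}
2\pi\ii\,n_i=L_{i4}-L_{i3}+\ln\rho_4,\qquad
2\pi\ii\,n_j=L_{2j}-L_{1j}-\ln\rho_2,\label{ns}
\end{equation}
and the two logarithms
\begin{equation}
\delta_2=\ln\frac{M_{23}}{M_{13}},\qquad \delta_4=\ln\frac{M_{14}}{M_{13}} .
\end{equation}
Finally, let $\mu$ be the unique number with
\begin{equation}
e^{\mu}=M_{13},\qquad
-\frac{3\pi}2<\Img\Big(\mu+|n_2|\,\delta_2+\frac{\delta_4}2\Big)\le\frac\pi2 .
\label{mu}
\end{equation}
We prove in Appendix~\ref{appbox} that
\begin{equation}
\boxed{\begin{aligned}
D_0&=\frac{G(z_1)-G(z_2)}{R},\\
G&=\sum_{i=1}^2\sum_{j=3}^4(-1)^{i+j}\Big[\cL(r_{ij}^+,-\xi_{ij})
+\cL(r_{ij}^-,-\xi_{ij})+\tfrac12L_{ij}^2-L_{ij}\ln m_i^2\Big]\\
&\quad+2\pi\ii\,\big[n_2\delta_2+n_4\delta_4-(n_1-n_2)\mu\big].
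\end{aligned}}\label{main}
\end{equation}
There are $2\times4\times2=16$ dilogarithms. The last line is the contribution
of the segments mentioned in the introduction, and it vanishes when $\rho_2$ and
$\rho_4$ are both positive. It plays the role of the extra $\eta$-function terms
of the real-mass formula~\cite{DNS}.

\subsection{Range of validity}

Eq.~(\ref{main}) holds throughout the domain~(\ref{domain}), except where one of
its ingredients is undefined or lies on a cut. This happens when, for $z_1$ or
$z_2$,
\begin{itemize}
\item[(i)] $a$, $c$, $\det Q$ or one of the $M_{ij}$ vanishes, or
\item[(ii)] one of the $\xi_{ij}$ is real and positive, or one of
$M_{23}/M_{13}$, $M_{14}/M_{13}$ is real and negative.
\end{itemize}
Case (i) is an algebraic condition, and the example below shows that it does not
hold identically. Case (ii) can be removed exactly. The rescaling
$Q_{ll'}\to\kappa_l\kappa_{l'}Q_{ll'}$ divides $D_0$ by
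$\kappa_1\kappa_2\kappa_3\kappa_4$ for positive $\kappa_l$, and hence for
complex $\kappa_l$ near 1. It multiplies $\xi_{ij}$ by $\kappa_i/\kappa_j$ and
$M_{ij}$ by $\kappa_i\kappa_j$, so small generic phases avoid (ii). The
excluded points thus form a nowhere dense set, on which $D_0$ is the limit of
Eq.~(\ref{main}).

Complex invariants arise for unstable external particles. For the $b\bar bH$ box
of Section~\ref{secbbh}, replacing $M_H^2$ by $M_H^2-\ii M_H\Gamma_H$ adds
$M_H\Gamma_Hx_1x_2$ to $\Img F$, where 1 and 2 are the $W$ lines. Since
$(x_1+x_2)^2\ge4x_1x_2$, Eq.~(\ref{main}) gives the continuation to the Higgs
pole whenever $M_H\Gamma_H<4M_W\Gamma_W$.

\subsection{A check}

The following case can be worked out by hand, and it needs the last line of
Eq.~(\ref{main}). Take $m_l^2=1-\ii0$, $Q_{13}=Q_{24}=-1-\ii0$, and all other
off-diagonal entries zero. The integral factorises:
\begin{equation}
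D_0=2\int_0^\infty d^4x\,e^{-F}=2\Big(\frac{2\pi}{3\sqrt3}\Big)^2
=\frac{8\pi^2}{27}.
\end{equation}
With $\rho_2=\rho_4=\ii$ and $R=-3$ one finds $z_1=2-\ii0$ and
$z_2=\frac12+\ii0$. The integers $(n_1,n_2,n_4)$ are $(0,1,0)$ and $(1,0,-1)$
respectively, and the last line of Eq.~(\ref{main}) is
$\pm(2\pi\ii\ln\frac32-\pi^2)$. It cancels the imaginary part of the double sum.
After using the inversion formula for $\Li$, we are left with
\begin{equation}
G(z_1)=2S+\ln^22-\frac{17\pi^2}{36},\qquad
G(z_2)=-2S-\ln^22+\frac{31\pi^2}{36},
\end{equation}
where $S=\sum_{n\ge1}[2\cos(n\pi/3)-(-1)^n]/(2^nn^2)\simeq0.8564$. The
difference is $-8.773$, in agreement with $RD_0=-8\pi^2/9$.

\section{The leading Landau singularity}

\subsection{Nature of the singularity for complex masses}\label{secnature}

Let $Q^0$ be a real matrix with positive masses and $\det Q^0=0$. We call it
\emph{ordinary} if $ac\ne0$ and none of its $2\times2$ and $3\times3$ principal
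minors vanishes. These minors are the Landau determinants of the reduced
diagrams.

At an ordinary point all $M_{ij}$ are non-zero. Indeed, by Eq.~(\ref{rank}) the
$2\times2$ matrix $M_{ij}$ has rank at most one, so a zero entry implies a zero
row or column. On the hyperplane $Y=z_kX$ of Appendix~\ref{appbox} one has
$F=\sum x_ix_jM_{ij}$. The quadratic form of one of the triangles would then
vanish on a two-dimensional subspace, and its determinant would be zero.

Near $Q^0$ the two solutions $z_k$ are close to a double root $z_0$, but
Eq.~(\ref{main}) may assign them different branches. We claim that a change of
branch alters $G$ only by an integer multiple of $4\pi^2$. Euler's reflection
formula gives
\begin{equation}
\cL(r,-\xi)=\frac{\pi^2}6-\Li(-r\xi)-(\ln r+L)\ln(1+r\xi),\qquad L=\ln(-\xi),
\label{reflect}
\end{equation}
and there are three kinds of change to consider.
\begin{itemize}
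\item Continuing $\Li(-r\xi)$ and $\ln(1+r\xi)$ across their common cut adds
$\pm2\pi\ii[\ln(-r\xi)-\ln r-L]$ to Eq.~(\ref{reflect}). This is a multiple of
$4\pi^2$.
\item Shifting $\mu$, $\delta_2$ or $\delta_4$ by $2\pi\ii$ also adds a multiple
of $4\pi^2$.
\item Shift $L_{ij}$ by $2\pi\ii$, and the integers $n_l$ with it according to
Eq.~(\ref{ns}). The double sum changes by
\[
-2\pi\ii(-1)^{i+j}\Big[\ln m_i^2+\sum_\pm\ln(1+r^\pm_{ij}\xi_{ij})-L_{ij}-\ii\pi\Big].
\]
The last line of Eq.~(\ref{main}) changes by $2\pi\ii(-1)^{i+j}$ times $\mu$,
$\mu+\delta_4$, $\mu+\delta_2$ or $\mu+\delta_2+\delta_4$, for $ij=13,14,23,24$.
This factor and the square bracket are both logarithms of $M_{ij}$, so the total
is again a multiple of $4\pi^2$.
\end{itemize}
The $r$'s and their logarithms extend holomorphically to a neighbourhood of
$Q^0$. Modulo $4\pi^2$ we can therefore replace $G$ by one function
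$\widehat G(z,Q)$, holomorphic near $(z_0,Q^0)$. Since
$R=a\rho_2\rho_4(z_1-z_2)$, the quotient $[\widehat G(z_1)-\widehat G(z_2)]/R$
is holomorphic and symmetric in $z_1,z_2$, and hence holomorphic in $Q$. For all
$Q$ near $Q^0$ in the domain~(\ref{domain}) with $\det Q\neq0$, we obtain
\begin{equation}
D_0=\frac{4\pi^2N}{\sqrt{\det Q}}+D_{\rm reg}(Q),\qquad N\in\mathbb Z,
\label{local}
\end{equation}
with $D_{\rm reg}$ holomorphic at $Q^0$. This is the form expected from the
general theory~\cite{ELOP}. The widths enter the singular term only through the
complex Landau determinant.

\subsection{Application to $gg\to b\bar bH$}\label{secbbh}

As in~\cite{BN}, lines 1 and 2 have mass $M_W$, and lines 3 and 4 have mass
$m_t>M_W+m_b$. The invariants are
\begin{equation}
p_{12}^2=M_H^2,\quad p_{34}^2=s,\quad p_{14}^2=p_{23}^2=m_b^2,\quad
p_{13}^2=s_1,\quad p_{24}^2=s_2,
\end{equation}
where $s_{1,2}$ are the squared masses of the two Higgs--quark pairs. In this
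subsection the masses are real. Above the two normal thresholds we introduce
positive rapidities and a variable $C$ by
\begin{gather}
M_H=2M_W\cosh\frac{\theta_H}2,\qquad \sqrt s=2m_t\cosh\frac{\theta_s}2,\qquad
\cosh\theta_b=\frac{m_t^2+M_W^2-m_b^2}{2m_tM_W},\nonumber\\
s_1=m_t^2+M_W^2+2m_tM_W\,C .
\end{gather}
We assume that
\begin{equation}
\theta_H+\theta_s<2\theta_b,\qquad \theta_H\neq\theta_s .\label{region}
\end{equation}
For $m_b=0$ one has $\theta_b=\ln(m_t/M_W)$, and the first condition is the
interior of the LLS region found in~\cite{BN}. We return to the second condition
in Section~\ref{secwidth}.

Let $\theta_<$ and $\theta_>$ be the smaller and the larger of $\theta_H$ and
$\theta_s$, and put
\begin{gather}
c_1=\cosh(\theta_b+\theta_>),\qquad c_2=\cosh(\theta_b+\theta_<),\nonumber\\
c_3=\cosh(\theta_b-\theta_<),\qquad c_4=\cosh(\theta_b-\theta_>),\\
\Pi(C)=(c_1-C)(c_2-C)(C-c_3)(C-c_4).\nonumber
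\end{gather}
Eq.~(\ref{region}) gives $c_1>c_2>c_3>c_4$. By Jacobi's identity, also used
in~\cite{BN}, the discriminant of $\det Q$ with respect to $s_2$ is four times
the product of the determinants of the triangles $(123)$ and $(134)$. This
product is $64m_t^6M_W^6\,\Pi(C)$. On the real curve $\cC$ defined by $\det Q=0$
in the $(s_1,s_2)$ plane we therefore have
\begin{equation}
\Big|\frac{\partial\det Q}{\partial s_2}\Big|=16\,m_t^3M_W^3\sqrt{\Pi(C)} .
\label{jacobi}
\end{equation}

The LLS occupies the part $\cA$ of $\cC$ that lies in the Dalitz plot and on
which $Q$ has a null vector with all components positive. We show in
Appendix~\ref{apparc} that $\cA$ is a single arc, symmetric under
$s_1\leftrightarrow s_2$, along which $s_2$ is the smaller root of $\det Q=0$.
It starts at $C=c_3$ and crosses the diagonal $s_1=s_2$ at
\begin{equation}
C_*=\cosh\theta_b-2\sinh\frac{\theta_H}2\sinh\frac{\theta_s}2 .\label{Cstar}
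\end{equation}
For $m_b=0$ these two points agree with those found in~\cite{BN}.

\section{Results in the limit of vanishing widths}\label{secwidth}

We fix $\Gamma_t,\Gamma_W>0$ and make the substitutions
$m_t^2\to m_t^2-\ii\eps m_t\Gamma_t$ and $M_W^2\to M_W^2-\ii\eps M_W\Gamma_W$ in
the box. For a weight $w$ continuous on the closed Dalitz plot, define
\begin{equation}
I_w(\eps)=\int_{\rm Dalitz}ds_1\,ds_2\;w(s_1,s_2)\,|D_0|^2 .
\end{equation}
We prove in Appendix~\ref{appwidth} that, under the conditions~(\ref{region}),
\begin{equation}
\lim_{\eps\to0^+}\frac{I_w(\eps)}{\ln(1/\eps)}=\frac{4\pi^4}{m_t^2M_W^2}
\int_{c_3}^{C_*}\frac{dC}{\sqrt{\Pi(C)}}\,\big[w(s_1,s_2)+w(s_2,s_1)\big]_{\cA}.
\label{loglaw}
\end{equation}
The limit does not depend on the ratio $\Gamma_t/\Gamma_W$. For $w=1$ it is an
incomplete elliptic integral of the first kind $\mathsf F$ (see~\cite{BF},
entry 254.00):
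\begin{gather}
\lim_{\eps\to0^+}\frac{I_1(\eps)}{\ln(1/\eps)}
=\frac{16\pi^4}{m_t^2M_W^2}\,
\frac{\mathsf F(\varphi,k)}{\sqrt{(c_1-c_3)(c_2-c_4)}},\label{elliptic}\\
k^2=\frac{(c_2-c_3)(c_1-c_4)}{(c_1-c_3)(c_2-c_4)},\qquad
\sin^2\varphi=\frac{(c_2-c_4)(C_*-c_3)}{(c_2-c_3)(C_*-c_4)}.\nonumber
\end{gather}

This coefficient becomes large in two places. The first is the double threshold.
For $\theta_H,\theta_s\to0$ at fixed ratio, substituting
$C=\cosh\theta_b+x\sinh\theta_b$ in Eq.~(\ref{loglaw}) shows that the
coefficient behaves as
\begin{equation}
\frac{8\pi^4}{m_t^2M_W^2\sinh\theta_b}\,
\frac{\mathsf K(\theta_</\theta_>)}{\theta_>},
\end{equation}
with $\mathsf K$ the complete elliptic integral. It grows as an inverse
velocity, although the arc shrinks to a point. This is in line with the
numerical finding of~\cite{BN} that the regulated cross section peaks just above
both thresholds.

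The second is the line $\theta_H=\theta_s$, that is
\begin{equation}
\frac{\sqrt s}{M_H}=\frac{m_t}{M_W}.
\end{equation}
As it is approached $c_4\to c_3$, and the coefficient diverges logarithmically.
On this line there are Landau configurations with all four internal momenta in
one two-dimensional plane, see Appendix~\ref{apparc}. The matrix $Q$ then has
rank two. The degenerate zero eigenvalue, which was set aside in~\cite{BN}, thus
does occur in this process. We have not determined the growth of $I_w$ on the
line itself.

Eq.~(\ref{loglaw}) is a statement about the scalar box. It carries over to the
partonic cross section if the amplitude is $\mathcal N D_0/(16\pi^2)$, with
$\mathcal N$ continuous, plus a remainder whose $L^2$ norm stays bounded as
$\eps\to0$. The interference is then $O(\sqrt{\ln(1/\eps)})$ by the Schwarz
inequality, and $w=\langle|\mathcal N|^2\rangle/(2^{16}\pi^7s^2)$, with the
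usual spin and colour sums and an average over orientations. On $\cA$ the factor
$\mathcal N$ is the product of the four on-shell vertex
amplitudes~\cite{Kershaw}. This form of the amplitude is what the diagram
analysis of~\cite{BN} indicates, but we have not re-examined the other diagrams.

\section{Conclusions}

We have shown that the scalar box with general complex masses can be written
with 16 dilogarithms, as many as for real masses and half as many as in the
shortest earlier general result. One formula covers all real invariants, with no
need for a lightlike leg, and extends to the complex invariants allowed by
Eq.~(\ref{domain}). In $b\bar bH$ production it accommodates the bottom mass and
the widths at the same time. For the singular box of that process we have
obtained the exact coefficient of the logarithm of the width in the integrated
square. Our results are analytic, and the numerical stability of
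Eq.~(\ref{main}) in a loop library remains to be studied.

\appendix
\section{Derivation of the box formula}\label{appbox}

We assume Eq.~(\ref{domain}) and exclude the cases (i) and (ii) of Section~3.2.
We write $e_l=(-1)^{l+1}$.

\subsection{Change of variables}

Using projective invariance, we parametrise the simplex by
$x=(1-\alpha,\,\alpha,\,y(1-\beta),\,y\beta)$, so that
\begin{equation}
D_0=\int_0^1d\alpha\int_0^1d\beta\int_0^\infty\frac{y\,dy}{F^2}.
\end{equation}
This real domain, with the orientation $d\alpha\,d\beta\,dy$, is never deformed.
On it we define the complex-valued functions
\begin{equation}
X=x_1+\rho_2x_2,\quad Y=x_3+\rho_4x_4,\quad
u=\frac{\rho_2x_2}X,\quad v=\frac{\rho_4x_4}Y,\quad z=\frac YX,\quad
f=\frac F{XY}.
\end{equation}
Note that $u$ depends only on $\alpha$, and $v$ only on $\beta$. None of $X$,
$Y$, $F$ meets $(-\infty,0]$, so
\begin{equation}
\lambda=\ln F-\ln X-\ln Y
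\end{equation}
is a smooth logarithm of $f$.

Put $u_1=1-u$, $u_2=u$, $v_3=1-v$ and $v_4=v$, so that $x_i=Xu_i/\rho_i$ and
$x_j=Yv_j/\rho_j$. By Eq.~(\ref{roots}), the part of $F$ that contains only
$x_1,x_2$ is $X^2(A_1u_1+A_2u_2)$, and likewise for $x_3,x_4$. Hence $f$ is
linear in each of $u$ and $v$:
\begin{equation}
f=\sum_{i,j}u_iv_jf_{ij}(z),\qquad
f_{ij}=\frac{A_i}z+B_{ij}+A_jz=\frac{M_{ij}}{\rho_i\rho_j}.
\end{equation}
Denoting derivatives in the variables $(u,v,z)$ by subscripts, we get
\begin{equation}
f^2\lambda_{uv}=f_{13}f_{24}-f_{14}f_{23}=\frac{az^2+bz+c}{z},\label{rank}
\end{equation}
with the coefficients of Eq.~(\ref{abc}). The terms in $z^{\pm2}$ cancel.

To find the discriminant, use the linear coordinates $X$, $U=Xu$, $Y$, $V=Yv$,
whose Jacobian is $\rho_2\rho_4$. Then $F=q+Up+Vp'+hUV$, where $q$ is quadratic
in $(X,Y)$, $p$ and $p'$ are linear in $(X,Y)$, and $h$ is constant.
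Eq.~(\ref{rank}) says that $hq-pp'=cX^2+bXY+aY^2$. From
\[
F=h\,(U+p'/h)(V+p/h)+(hq-pp')/h
\]
the Hessian determinant is $b^2-4ac$, and by continuity this also holds for
$h=0$. Thus $\det Q=(\rho_2\rho_4)^2(b^2-4ac)$.

Finally, $du\wedge dv\wedge dz/z=\rho_2\rho_4\,y\,d\alpha\wedge d\beta\wedge
dy/(XY)^2$. Together with Eq.~(\ref{rank}) this gives
\begin{equation}
RD_0=\int\lambda_{uv}\,du\wedge dv\wedge\omega,\qquad
\omega=\sum_{k=1}^2e_k\frac{dz}{z-z_k}.\label{threeform}
\end{equation}

\subsection{Reduction to the edges}

We apply the following form of Stokes' theorem twice. On the strip
$0\le\sigma\le1$, $y>0$, oriented by $d\sigma\,dy$, let $z=y\,g(\sigma)$. Assume
that $\arg g$ is either constant or has a non-vanishing derivative, that it
varies by less than $\pi$, and that no $z_k$ lies on the two boundary rays. Let
$\Phi$ be smooth and at most logarithmic for $y\to0,\infty$. Then
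\begin{equation}
\int d\Phi\wedge\omega=\int_{\sigma=1}\Phi\,\omega-\int_{\sigma=0}\Phi\,\omega
+2\pi\ii\sum_ke_k\,n(z_k)\,\Phi\big|_{z=z_k}.\label{stokes}
\end{equation}
Here $n=+1$ if the ray sweeps over $z_k$ anticlockwise as $\sigma$ increases,
$n=-1$ if it does so clockwise, and $n=0$ otherwise. Equivalently,
\begin{equation}
2\pi\ii\,n=\ln\frac{-z_k}{g(1)}-\ln\frac{-z_k}{g(0)}+\ln\frac{g(1)}{g(0)}.
\label{sweep}
\end{equation}
To prove Eq.~(\ref{stokes}), remove small discs around the poles and use
$d\omega=0$. For an anticlockwise sweep the map $(\sigma,y)\mapsto z$ reverses
orientation, so the small circles are run anticlockwise in $z$. The arcs at
$y\to0$ and $y\to\infty$ do not contribute, since $\omega$ is $O(y)$ and
$O(1/y)$ on them.

We first apply Eq.~(\ref{stokes}) at fixed $\beta$, with $\sigma=\alpha$ and the
bounded function $\Phi=\lambda_v$. Its assumptions hold for all but finitely
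many $\beta$. Let $T_i$ be the face spanned by the vertices $i,3,4$, and $T_j$
the face spanned by $1,2,j$. Thus $T_1,\dots,T_4$ are $\alpha=0$, $\alpha=1$,
$\beta=0$ and $\beta=1$. Eq.~(\ref{threeform}) becomes
\begin{equation}
RD_0=-\sum_ie_i\int_{T_i}\lambda_v\,dv\wedge\omega
+2\pi\ii\sum_ke_k\int_{\gamma_k}\lambda_v\,dv .
\end{equation}
The faces are oriented by $d\beta\,dy$, and the simple poles on them are
absolutely integrable. The set $\gamma_k$ consists of the points of the simplex
where $Y=z_kX$. It is defined by two real linear equations. It misses the edges
$(12)$ and $(34)$, on which exactly one of $X,Y$ vanishes, and it misses the
other four edges because case (ii) is excluded. It is therefore either empty or
a straight segment joining interior points of two faces.

With $\vartheta=\arg Y-\arg X$, we orient $\gamma_k$ along
\begin{equation}
(d\alpha,d\beta)\propto(-\partial_\beta\vartheta,\ \partial_\alpha\vartheta).
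\label{orient}
\end{equation}
Then $d\beta$ has the sign of the sweep, as Eq.~(\ref{stokes}) requires. If
$\rho_2>0$ there is no sweep, and correspondingly $dv=0$ on $\gamma_k$.

On $T_i$ we have $\lambda_v\,dv\wedge\omega=d\lambda\wedge\omega$, and we apply
Eq.~(\ref{stokes}) again with $\sigma=\beta$ and $\Phi=\lambda$. By
Eq.~(\ref{sweep}), the sweep number of each face $T_l$ is the integer $n_l$ of
Eq.~(\ref{ns}). Let $P_l$ be the end of $\gamma_k$ on $T_l$, which exists
exactly when $n_l\neq0$. We obtain
\begin{equation}
RD_0=\sum_{i,j}e_ie_j\int_{(ij)}\lambda\,\omega+2\pi\ii\sum_ke_kJ_k,\qquad
J_k=\int_{\gamma_k}\lambda_v\,dv-\sum_ie_in_i\lambda(P_i).\label{edges}
\end{equation}

\subsection{The segments}

If $\gamma_k$ is empty, all $n_l$ vanish and $J_k=0$. Otherwise
Eq.~(\ref{orient}) shows that the segment leaves the simplex through $\alpha=0$
when $n_1=1$, through $\alpha=1$ when $n_2=-1$, through $\beta=0$ when $n_3=-1$,
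and through $\beta=1$ when $n_4=1$. For the opposite signs it enters there. Hence
\begin{equation}
\partial\gamma_k=\sum_ie_in_iP_i-\sum_je_jn_jP_j .\label{bdry}
\end{equation}
At $z=z_k$, Eq.~(\ref{rank}) gives $M_{13}M_{24}=M_{14}M_{23}$, so that $f$
factorises:
\begin{equation}
f=M_{13}\,\frac{x_1+e^{\delta_2}x_2}{X}\;\frac{x_3+e^{\delta_4}x_4}{Y}.
\end{equation}
Since $\gamma_k$ is connected, there is one logarithm $\tilde\mu$ of $M_{13}$
such that $\lambda=\phi(\alpha)+\psi(\beta)$ all along $\gamma_k$, where
\begin{align}
\phi&=\tilde\mu+\ln(1-\alpha+\alpha e^{\delta_2})-\ln(1-\alpha+\alpha\rho_2),
\nonumber\\
\psi&=\ln(1-\beta+\beta e^{\delta_4})-\ln(1-\beta+\beta\rho_4).
\end{align}
The factorisation also gives $\lambda_v\,dv=d\psi$ on $\gamma_k$. With
Eq.~(\ref{bdry}),
\begin{align}
J_k&=-\sum_ie_in_i\,\phi(P_i)-\sum_je_jn_j\,\psi(P_j)\nonumber\\
&=n_2(\delta_2-\ln\rho_2)+n_4(\delta_4-\ln\rho_4)-(n_1-n_2)\tilde\mu .\label{J}
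\end{align}

It remains to identify $\tilde\mu$ when $n_1\ne n_2$. These two integers cannot
have opposite signs, since each is zero or has the sign of
$\partial_\beta\vartheta$. So exactly one of them, $n_i$, is non-zero. At the
point $P_i$,
\begin{equation}
\ln F=\lambda+\ln X+\ln Y
=\tilde\mu+|n_2|\,\delta_2+\ln y+\ln(1-\beta+\beta e^{\delta_4}).
\end{equation}
By Eq.~(\ref{domain}), the imaginary part of the left-hand side lies in
$(-\pi,0)$. That of the last logarithm lies between $0$ and $\Img\delta_4$, and
so differs from $\Img\delta_4/2$ by less than $\pi/2$. Therefore $\tilde\mu$
satisfies Eq.~(\ref{mu}), and $\tilde\mu=\mu$.

\subsection{The edges}

On the edge $(ij)$ we have $x_i=1$, $x_j=y$ and $z=y\rho_j/\rho_i$. Hence
$\omega=\sum_ke_k\,dy/(y-\xi_{ij}(z_k))$ and
\begin{equation}
\lambda=\ln m_i^2+\sum_\pm\ln(1+r_{ij}^\pm y)-\ln y-\ln\rho_i-\ln\rho_j .
\end{equation}
The splitting of $\ln F$ is correct at $y=0$, and holds for all $y>0$ by
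continuity. For $r,p,q$ off the half line $(-\infty,0]$,
\begin{equation}
\int_0^\infty dy\Big(\frac1{y+p}-\frac1{y+q}\Big)
\begin{Bmatrix}1\\ \ln y\\ \ln(1+ry)\end{Bmatrix}
=\begin{Bmatrix}\ln q-\ln p\\ \frac12(\ln^2q-\ln^2p)\\
\cL(r,p)-\cL(r,q)\end{Bmatrix}.
\end{equation}
In the last line, both sides vanish at $p=q$ and have the derivative
$r(\ln r+\ln p)/(1-rp)$ with respect to $p$.

For each $k$, the edge terms of Eq.~(\ref{edges}) thus give the double sum in
Eq.~(\ref{main}), plus
\begin{align}
\sum_{i,j}e_ie_jL_{ij}(\ln\rho_i+\ln\rho_j)
&=(L_{24}-L_{23})\ln\rho_2+(L_{24}-L_{14})\ln\rho_4\nonumber\\
&=2\pi\ii\,(n_2\ln\rho_2+n_4\ln\rho_4).
\end{align}
This cancels the $\ln\rho$ terms of $2\pi\ii J_k$ in Eq.~(\ref{J}), and
Eq.~(\ref{main}) is proved.

\section{The arc of leading singularities}\label{apparc}

The masses are real in this appendix, and Eq.~(\ref{region}) is assumed.

The curve $\cC$ is smooth and contains no straight segment. To see this, write
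the discriminant of $g=\det Q$ with respect to $s_2$ as
$g_{s_2}^2-2g\,g_{s_2s_2}$. A singular point of $\cC$, or a line
$s_1={\rm const}$ contained in $\cC$, would give it a multiple root. Any other
line would make it the square of a polynomial. But it is proportional to $\Pi$,
which has four simple roots.

We use the space-time picture of Coleman and Norton~\cite{CN} in velocity space.
At a point of $\cA$ there are real on-shell momenta $q_l$ with
$Q_{ll'}=2q_l\cdot q_{l'}$ and $\sum x_lq_l=0$. Since $Q_{12},Q_{34}<0$ and
$Q_{14},Q_{23}>0$, the vectors $q_1,q_4,-q_2,-q_3$ have the same time
orientation. Their four-velocities $U_l$ are points of hyperbolic space, with
distances
\begin{equation}
d_{12}=\theta_H,\quad d_{34}=\theta_s,\quad d_{14}=d_{23}=\theta_b,\quad
\cosh d_{13}=C .
\end{equation}
The Landau equation with positive $x_l$ says that the geodesic segments $U_1U_4$
and $U_2U_3$ have a common interior point. Conversely, any such configuration
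gives a physical final state, with momenta $M_W(U_1+U_2)$, $m_tU_4-M_WU_1$ and
$m_tU_3-M_WU_2$.

If the two segments overlap on one geodesic, then $\theta_H=\theta_s$ or
$\theta_H+\theta_s=2\theta_b$, according to their relative direction. These are
the configurations of rank two, and Eq.~(\ref{region}) excludes them. So on
$\cA$ the $q_l$ span three dimensions. Their differences span the same space,
because $\sum x_lq_l=0$ with $\sum x_l\ne0$. Hence $\cA$ lies in the interior of
the Dalitz plot. As the null vector of a matrix of rank three varies
continuously, $\cA$ is open in $\cC$.

To see that $\cA$ is not empty, let the segments cross at an angle $\chi$, at a
distance $p$ from both $U_1$ and $U_2$. We need
\begin{equation}
\sinh\frac{\theta_H}2=\sinh p\,\sin\frac\chi2,\qquad
\sinh\frac{\theta_s}2=\sinh(\theta_b-p)\sin\frac\chi2 .
\end{equation}
The ratio of these equations fixes $p\in(0,\theta_b)$, and $\sin(\chi/2)<1$ is
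equivalent to $\theta_H+\theta_s<2\theta_b$. The cosine rule then gives
$\cosh d_{13}=\cosh d_{24}=C_*$, as in Eq.~(\ref{Cstar}).

On $\cA$ the adjugate of $Q$ is a non-zero multiple of $xx^T$, so the gradient
of $\det Q$ in the $(s_1,s_2)$ plane is proportional to $(x_1x_3,x_2x_4)$. Each
component of $\cA$ is therefore a bounded, strictly decreasing arc. At each of
its ends one of the $U_l$ lies on the other segment, so that $d_{13}$ or
$d_{24}$ equals $\theta_b-\theta_H$ or $\theta_b-\theta_s$. The triangle
inequality gives $d_{13},d_{24}\ge\theta_b-\theta_<$. The ends thus lie on the
line $C=c_3$ or on its mirror image under $s_1\leftrightarrow s_2$.

Since $\Pi(c_3)=0$, each of these two lines meets $\cC$ in just one point, and
every component joins these two points. At $C=c_3$ the tangent of $\cC$ is
parallel to the $s_2$ axis, and only the branch with the smaller $s_2$ is
decreasing. There is therefore exactly one component. It stays on the smaller
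root, because $\partial\det Q/\partial s_2$ does not vanish on it.

\section{The limit of vanishing widths}\label{appwidth}

In this appendix $K$ denotes constants that do not depend on the point of the
Dalitz plot, nor on $\eps$ for small $\eps>0$.

\subsection{A uniform bound}

The roots $\rho_2$ and $\rho_4$ do not depend on $s_1,s_2$ and are analytic in
$\eps$. The coefficients $a$ and $c$ are non-constant linear functions of
$s_1,s_2$. The product $ac\,M_{ij}(z_1)M_{ij}(z_2)$ is the resultant of
$zM_{ij}(z)$ and $az^2+bz+c$. Hence
\begin{equation}
P=ac\prod_{i,j}\big[ac\,M_{ij}(z_1)M_{ij}(z_2)\big]
\end{equation}
is a polynomial in $s_1,s_2$ with coefficients analytic in $\eps$. Put
$\Lambda=1+\big|\ln|P|\big|$.

The factors $a$, $c$ and the four resultants are bounded, so each has modulus at
least $|P|/K$. We also have $|c|/K\le|z_k|\le K/|a|$ and $|M_{ij}|\le K/|ac|$.
The resultant then gives $|M_{ij}|\ge|P|/K$. The $r^\pm_{ij}$ are bounded away
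from zero and infinity, and
$m_i^2(1+r^+_{ij}\xi_{ij})(1+r^-_{ij}\xi_{ij})=\xi_{ij}M_{ij}$. Every logarithm
in Eq.~(\ref{main}) is thus $O(\Lambda)$, and every dilogarithm is
$O(\Lambda^2)$. It follows that $|RD_0|\le K\Lambda^2$, and by continuity this
also holds in case (ii). On the other hand $|F|\ge\eps/K$ on the simplex, so
$|D_0|\le K/\eps^2$. Combining the two bounds,
\begin{equation}
|D_0|^2\le\frac{K\Lambda^4}{|\det Q|+\eps^4}.\label{bound}
\end{equation}

At $\eps=0$, a zero of $P$ requires $ac=0$ or a vanishing triangle determinant,
see Section~\ref{secnature}. Each principal minor of size two or three is either
a non-zero constant or a non-constant polynomial in just one of $s_1,s_2$. The
zeros of $P$ and the non-ordinary points of $\cC$ therefore lie on finitely many
straight lines. By Appendix~\ref{apparc}, these lines meet $\cC$ in finitely
many points.

\subsection{Contributions to the integral}

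Near any point of $\cC$ we use as coordinates $t=\RE\det Q$ and a variable
$\sigma$ along the curve, which is $s_1$ or $s_2$ measured from that point.
There are four kinds of region.

\begin{itemize}
\item \emph{Away from $\cC$.} Here $|\det Q|$ is bounded below. The integral of
$\Lambda^4$ is bounded uniformly, since $P$ tends to a non-zero polynomial. By
Eq.~(\ref{bound}) the contribution is $O(1)$.

\item \emph{Near a non-ordinary point of $\cC$.} This includes the two ends of
$\cA$. Take the neighbourhood $|\sigma|,|t|<\delta$. At $t=\eps=0$ the function
$P$ does not vanish identically in $\sigma$. By the Weierstrass preparation
theorem, it is locally a non-vanishing function times a monic polynomial in
$\sigma$ of fixed degree. Hence
$\int\Lambda^4d\sigma\le K\delta\ln^4\delta$, uniformly in $t$ and $\eps$. By
Eq.~(\ref{bound}) the contribution is at most $K\delta\ln^4\delta\,\ln(1/\eps)$.

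\item \emph{Near an ordinary point of $\cC$ outside $\cA$.} No proper principal
minor vanishes, and the null vector has components of both signs. The Landau
equations have no solution with $x_l\ge0$, leading or sub-leading. So $D_0$ is
regular there~\cite{Landau,ELOP}, and the contribution is $O(1)$.

\item \emph{Near an ordinary point of $\cA$.} At this point the adjugate of $Q$
is $\nu\,xx^T$, with $\nu\ne0$, $x_l>0$ and $\sum x_l=1$. Nearby,
$\det Q=t+\ii\eps\zeta$, where $\zeta$ is real and continuous and takes the
value
\[
\zeta=-2\nu\sum_lx_lm_l\Gamma_l\ne0
\]
at the point itself. Thus $\det Q\ne0$ for small $\eps>0$, and for a continuous
choice of the square root the integer $N$ of Eq.~(\ref{local}) is constant. For
real masses it is known that $|D_0|\,|\det Q|^{1/2}\to4\pi^2$ at an LLS with a
simple zero eigenvalue (see Section~3.1 of~\cite{BN}, where
$D_0=16\pi^2T_0^4$). Hence $|N|=1$, and
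\begin{equation}
|D_0|^2=\frac{16\pi^4}{\sqrt{t^2+\eps^2\zeta^2}}+O(|t|^{-1/2}).
\end{equation}
The integral over $t$ is $32\pi^4\ln(1/\eps)+O(1)$, and the logarithm comes from
arbitrarily small $|t|$.
\end{itemize}

We cover the Dalitz plot with finitely many such regions and use a partition of
unity. We divide by $\ln(1/\eps)$, let $\eps\to0$, and then let $\delta\to0$.
The result is
\begin{equation}
\lim_{\eps\to0^+}\frac{I_w(\eps)}{\ln(1/\eps)}
=32\pi^4\int_{\cA}\frac{w\,ds_1}{|\partial\det Q/\partial s_2|}.
\end{equation}
The measure on the right is $\delta(\det Q)\,ds_1ds_2$, which is symmetric under
$s_1\leftrightarrow s_2$. We fold the arc at $C=C_*$, and insert
Eq.~(\ref{jacobi}) and $ds_1=2m_tM_W\,dC$. This gives Eq.~(\ref{loglaw}).

\end{document}
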